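\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[A short proof of Haber's normal form]{A short proof of Haber's normal form at a Lagrangian submanifold of radial points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\WF}{\mathrm{WF}}

\begin{document}

\begin{abstract}
We give a short proof of Haber's microlocal normal form for classical
pseudodifferential operators with a Lagrangian submanifold of radial
points. One scaling identity normalizes the principal symbol and solves
all of the transport equations. No Sternberg-type linearization theorem
is used.
\end{abstract}

\maketitle

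\section{Introduction}

Let $P$ be a classical pseudodifferential operator with real principal
symbol, whose Hamilton vector field is radial and nonzero along a conic
Lagrangian submanifold of the characteristic set. Haber \cite{haber}
proved that, at each point of this submanifold, $P$ is microlocally
equivalent (Definition~\ref{def:equivalent}) to
$$zD_z+p_0(y)$$
on $\R^{n-1}_y\times\R_z$, where $D_z=-i\partial_z$ and $p_0$ is smooth.
This paper derives that theorem from the chain rule for the dilations
generated by $zD_z$, together with the standard calculus of
pseudodifferential and Fourier integral operators.

Such operators occur in Melrose's scattering theory \cite{melrose} and
in Vasy's work on asymptotically hyperbolic and Kerr--de Sitter spaces
\cite{vasy}. Haber and Vasy \cite{habervasy} studied the propagation of
their singularities near a single radial point. The normal form itself
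guided the choice of weights in the analytic hypoellipticity theorem of
Galkowski and Zworski \cite{galkowskizworski}.

\section{Background and statement of result}

Let $X$ be a smooth manifold of dimension $n$, and let $o$ denote the
zero section of $T^*X$. The words \emph{conic} and \emph{homogeneous}
refer to the fiber dilations of $T^*X\setminus o$, which are generated by
the radial vector field $R=\xi\cdot\partial_\xi$. In particular, a
symplectomorphism is homogeneous when it commutes with these dilations.
Our sign conventions are
$$H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi,
\qquad \{a,b\}=H_ab.$$

We write $\Psi^m(X)$ for the classical (one-step polyhomogeneous)
pseudodifferential operators of order $m$, $\sigma_m(P)$ for the
homogeneous principal symbol, and $\WF'(P)$ for the microsupport. Since
smoothing errors play no role, all operators are taken to be properly
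supported.

\begin{define}
Let $P\in\Psi^m(X)$ have real principal symbol. A \emph{radial point} of
$P$ is a point of $T^*X\setminus o$ at which $H_{\sigma_m(P)}$ is a
multiple of $R$.
\end{define}

\subsection{Previous results on normal forms}

We use the same notion of equivalence as \cite{haber}.

\begin{define}\label{def:equivalent}
An operator $P\in\Psi^m(X)$ at $q\in T^*X\setminus o$ is
\emph{microlocally equivalent} to $N\in\Psi^{m'}(Y)$ at
$q'\in T^*Y\setminus o$ if
$$q\notin\WF'(P-EFNF^{-1})$$
for some $E$ and $F$ of the following kind.
\begin{itemize}
\item $E\in\Psi^{m-m'}(X)$ is elliptic at $q$.
\item $F$ is a Fourier integral operator of order $0$, elliptic at
$(q,q')$, associated with a local homogeneous symplectomorphism taking
$q'$ to $q$. Its microlocal parametrix there is denoted by $F^{-1}$.
\end{itemize}
\end{define}

At a characteristic point which is not radial, Duistermaat and
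H\"ormander \cite{dh} obtained the model $D_{x_n}$. Guillemin and
Schaeffer \cite{gs} treated an isolated ray of radial points under a
nonresonance condition. Hassell, Melrose, and Vasy \cite{hmv} allowed
resonances in the corresponding scattering problem.

For a Lagrangian submanifold of radial points, the only earlier proof we
know is Haber's, which follows \cite{gs}. It solves each equation twice:
first in formal power series along the Lagrangian, and then for a
remainder vanishing there to infinite order. For the principal symbol,
the remainder is removed using Nelson's approach \cite{nelson} to
Sternberg linearization and an extension theorem for contact
transformations from \cite{gs}. For the lower-order terms, it is removed
using a convergence theorem, also from \cite{gs}.

\subsection{Lagrangian submanifolds of radial points}

Let $\Lambda\subset T^*X\setminus o$ be a conic Lagrangian submanifold.
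As in \cite{haber}, the class $\RR^m(X,\Lambda)$ consists of those
$P\in\Psi^m(X)$ with real principal symbol for which, at every point of
$\Lambda$,
\begin{equation}\label{eq:hypotheses}
\sigma_m(P)=0,\qquad d\sigma_m(P)\neq0,\qquad H_{\sigma_m(P)}\in\R R.
\end{equation}

Let $(\eta,\zeta)$ be dual to $(y,z)\in\R^{n-1}\times\R$. The model
Lagrangian and its base point are
$$\Lambda_0=\{z=0,\ \eta=0,\ \zeta>0\},\qquad
q_0=(y=0,\ z=0,\ \eta=0,\ \zeta=1).$$
The model symbol is $z\zeta$, with
$H_{z\zeta}=z\partial_z-\zeta\partial_\zeta$.

\subsection{Statement of result}

\begin{thm}[Haber \cite{haber}]\label{thm:main}
Let $P\in\RR^m(X,\Lambda)$ and $q\in\Lambda$. There is a complex-valued
$p_0\in C^\infty(\R^{n-1})$ such that $P$ at $q$ is microlocally
equivalent to $zD_z+p_0(y)$ at $q_0$.
\end{thm}

The proof is organized around Lemma~\ref{lem:scaling}. It attaches to
each unwanted term $f$ in the symbol a family $f_t$, smooth for
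$0\le t\le1$, such that $f_1=f$ and $\partial_t(tf_t)=\{z\zeta,f_t\}$. An
error $f$ in the principal symbol is removed by the flow of $H_{f_t}$. A
transport equation $\{z\zeta,u\}=f$ is solved by $u=\int_0^1f_t\,dt$.
Both constructions are exact, so there are no power series along
$\Lambda$ and no flat remainders.

The first construction is an instance of Moser's deformation method
\cite{moser}. More precisely, it adapts to homogeneous Hamiltonians the
rescaling argument by which Bursztyn, Lima, and Meinrenken
\cite[Lemma~2.4]{blm} linearize Euler-like vector fields. See also
Meinrenken \cite[Lemma~2.1 and Section~4.1]{meinrenken}, where that
argument is applied to Lagrangian neighborhoods. Running it on
Hamiltonians makes the resulting map symplectic and homogeneous
automatically. Removing lower-order terms through successive transport
equations is the scheme of \cite[Section~6.1]{dh}. Integration along the
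model flow appears in \cite{gs,haber} for flat right-hand sides; here it
is applied to the whole right-hand side. We borrow these ideas, but
invoke none of the results just mentioned.

\subsection{Further background}

Apart from Taylor's formula and the basic theory of ordinary differential
equations, we use three standard facts. None of them concerns radial
points, and all three are also used in \cite{haber}.

\begin{enumerate}
\item[(A)] \emph{Conic Lagrangians are locally equivalent}
\cite[Theorem~21.2.8]{hormander3}. Given $q\in\Lambda$, there is a
homogeneous symplectomorphism from a conic neighborhood of $q_0$ onto one
of $q$ which takes $q_0$ to $q$ and $\Lambda_0$ to $\Lambda$.

\item[(B)] \emph{Egorov's theorem} \cite[Section~25.3]{hormander4}. A
local homogeneous symplectomorphism $\chi$ with $\chi(q_0)=q$ is
quantized by a classical Fourier integral operator $G$ of order $0$,
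elliptic at $(q,q_0)$. For $T\in\Psi^m(X)$, the operator $G^{-1}TG$ lies
in $\Psi^m(\R^n)$ and has principal symbol $\sigma_m(T)\circ\chi$ near
$q_0$.

\item[(C)] \emph{The symbol calculus} \cite[Section~18.1]{hormander3}.
The product of operators on $\R^n$ with full left symbols $a$ and $b$ has
full symbol
$$a\#b\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,D_x^\alpha b.$$
An operator elliptic at a point has a microlocal parametrix there. Any
sequence of smooth functions on $T^*\R^n\setminus o$, homogeneous of
degrees $0,-1,-2,\dots$, is the symbol expansion of an element of
$\Psi^0(\R^n)$.
\end{enumerate}

\section{Principal symbol argument}

We work in a conic neighborhood of $q_0$ of the form
$$U=\{\zeta>0,\ |y|<\epsilon,\ |z|<\epsilon,\ |\eta|<\epsilon\zeta\}.$$
For an integer $d\le1$, call $f\in C^\infty(U)$ an \emph{error of degree
$d$} if it is homogeneous of degree $d$ and its derivatives of order at
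most $d$ vanish on $\Lambda_0\cap U$. The vanishing condition reads
$f=0$, $df=0$ when $d=1$, reads $f=0$ when $d=0$, and is empty when
$d<0$.

For $0<t\le1$ the map $(y,z,\eta,\zeta)\mapsto(y,tz,\eta,\zeta/t)$ sends
$U$ into itself, so we may define on $U$
$$f_t(y,z,\eta,\zeta)=t^{-1}f(y,tz,\eta,\zeta/t).$$

\begin{lem}\label{lem:scaling}
Let $f$ be an error of degree $d$. Then $f_t$ extends smoothly to
$[0,1]_t\times U$, each $f_t$ is an error of degree $d$, and
\begin{equation}\label{eq:scaling}
\partial_t(tf_t)=\{z\zeta,f_t\}.
\end{equation}
Consequently $Jf=\int_0^1f_t\,dt$ is smooth on $U$, is homogeneous of
degree $d$, and satisfies
\begin{equation}\label{eq:J}
\{z\zeta,Jf\}=f.
\end{equation}
\end{lem}

\begin{proof}
Put $w=(z,\eta/\zeta)$. This variable ranges over a convex neighborhood
of $0$ in $\R^n$, and $\Lambda_0$ is given by $w=0$. By homogeneity
$f=\zeta^dg(y,w)$ with $g$ smooth, and then
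$$f_t=\zeta^d\,t^{-d-1}g(y,tw).$$
If $d<0$, the first two assertions are immediate. If $d=0$ or $1$,
Taylor's formula gives $g=\sum_{|\alpha|=d+1}w^\alpha g_\alpha(y,w)$ with
$g_\alpha$ smooth, and they follow from
$$f_t=\zeta^d\sum_{|\alpha|=d+1}w^\alpha g_\alpha(y,tw).$$

By the chain rule, $t\partial_t$ and $z\partial_z-\zeta\partial_\zeta$
have the same effect on $tf_t=f(y,tz,\eta,\zeta/t)$. This gives
\eqref{eq:scaling} for $t>0$, and hence for $t=0$ by continuity.
Integrating \eqref{eq:scaling} over $[0,1]$ gives \eqref{eq:J}.
\end{proof}

We can now normalize the principal symbol.

\begin{lem}\label{lem:principal}
Let $P\in\RR^m(X,\Lambda)$ and $q\in\Lambda$. There are a smooth
nonvanishing function $e$ near $q$, homogeneous of degree $m-1$, and a
local homogeneous symplectomorphism $\chi$ with $\chi(q_0)=q$, such that
$(\sigma_m(P)/e)\circ\chi=z\zeta$ near $q_0$.
\end{lem}

\begin{proof}
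The statement concerns only the function $p=\sigma_m(P)$, and homogeneous
symplectomorphisms preserve \eqref{eq:hypotheses}. By (A), we may
therefore assume that $\Lambda=\Lambda_0$, that $q=q_0$, and that $p$ is
defined on $U$. On $\Lambda_0$ we have $R=\zeta\partial_\zeta$, so
\eqref{eq:hypotheses} says that
$$p=0,\qquad dp=(\partial_zp)\,dz\neq0\qquad\text{on }\Lambda_0\cap U.$$
Set $e=\zeta^{-1}\partial_zp$, and decrease $\epsilon$ so that $e\ne0$ on
$U$. Then $d(p/e)=\zeta\,dz=d(z\zeta)$ on $\Lambda_0\cap U$. Hence
$$p/e=z\zeta+f,$$
where $f$ is a real error of degree $1$.

Let $\phi_t$ be the flow in $U$ of the time-dependent vector field
$H_{f_t}$, with $\phi_0$ the identity. By Lemma~\ref{lem:scaling}, this
field is smooth for $0\le t\le1$ and vanishes at $q_0$. The trajectory of
$q_0$ is thus constant, and so all trajectories starting near $q_0$ exist
for $0\le t\le1$. The field is also invariant under fiber dilations,
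because $f_t$ is homogeneous of degree $1$. It follows that the $\phi_t$,
$0\le t\le1$, are homogeneous symplectomorphisms fixing $q_0$, all
defined on one conic neighborhood of $q_0$.

By \eqref{eq:scaling},
\begin{align*}
\frac{d}{dt}\bigl((z\zeta+tf_t)\circ\phi_t\bigr)
&=\bigl(\partial_t(tf_t)+\{f_t,z\zeta+tf_t\}\bigr)\circ\phi_t\\
&=\bigl(\{z\zeta,f_t\}+\{f_t,z\zeta\}\bigr)\circ\phi_t=0.
\end{align*}
Comparing $t=1$ with $t=0$ gives $(z\zeta+f)\circ\phi_1=z\zeta$, so we
take $\chi=\phi_1$.
\end{proof}

\subsection{Lower-order terms argument}

The remaining terms are removed by one conjugation, whose symbol is given
explicitly in terms of $J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $e$ and $\chi$ from Lemma~\ref{lem:principal}. Choose any
$E\in\Psi^{m-1}(X)$ with principal symbol $e$ near $q$, and let $G$
quantize $\chi$ as in (B). For small $\epsilon$, the full symbol of
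$$Q=G^{-1}E^{-1}PG\in\Psi^1(\R^n)$$
has on $U$ the expansion $z\zeta+s$, with $s\sim\sum_{j\ge0}s_j$. Here
$s_j\in C^\infty(T^*\R^n\setminus o)$ is the term of degree $-j$ in the
symbol of $Q$. Define
$$p_0(y)=s_0(y,0,0,1),\qquad N=zD_z+p_0(y),\qquad c=s_0-p_0.$$
Then $p_0\in C^\infty(\R^{n-1})$, and $c$ is an error of degree $0$.

We look for $A\in\Psi^0(\R^n)$, elliptic at $q_0$, such that
\begin{equation}\label{eq:intertwine}
q_0\notin\WF'(QA-AN).
\end{equation}
Let $A$ have symbol $a\sim\sum_{k\ge0}a_k$, with $a_k$ homogeneous of
degree $-k$. By (C), $(z\zeta)\#a-a\#(z\zeta)=-i\{z\zeta,a\}$, so the
symbol of $QA-AN$ on $U$ is
$$-i\{z\zeta,a\}+s\#a-a\#p_0.$$
This has order $0$, and its term of degree $-k$ vanishes exactly when
\begin{equation}\label{eq:transport}
-i\{z\zeta,a_k\}+ca_k+r_k=0,
\end{equation}
where $r_0=0$ and, for $k\ge1$,
$$r_k=\sum_{l<k}\Biggl(\,
\sum_{j+|\alpha|=k-l}\frac{\partial_\xi^\alpha s_j\,D_x^\alpha a_l}{\alpha!}
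-\sum_{|\alpha|=k-l}\frac{\partial_\xi^\alpha a_l\,D_x^\alpha p_0}{\alpha!}
\Biggr),$$
with $x=(y,z)$ and $\xi=(\eta,\zeta)$. Thus $r_k$ is homogeneous of
degree $-k$ and is determined by $a_0,\dots,a_{k-1}$. Define recursively
$$a_0=\exp(-iJc),\qquad a_k=-i\,a_0\,J(r_k/a_0)\quad(k\ge1).$$
This is legitimate because $r_k/a_0$ is homogeneous of negative degree,
and is therefore an error. Each $a_k$ is smooth on the same set $U$ and
homogeneous of degree $-k$. By \eqref{eq:J} and the Leibniz rule,
$$-i\{z\zeta,a_0\}=-ca_0,\qquad
-i\{z\zeta,a_k\}=-ca_k-r_k\quad(k\ge1),$$
so \eqref{eq:transport} holds on $U$ for every $k$.

Multiply all the $a_k$ by a single cutoff which is homogeneous of degree
$0$, supported in $U$, and equal to $1$ near $q_0$. Asymptotic summation
then gives $A\in\Psi^0(\R^n)$ satisfying \eqref{eq:intertwine}. It is
elliptic at $q_0$ since $a_0$ does not vanish.

Finally, $F=GA$ is a Fourier integral operator of order $0$ associated
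with $\chi$ and elliptic at $(q,q_0)$. Composing $QA-AN$ with $EG$ on the
left and with $F^{-1}$ on the right turns \eqref{eq:intertwine} into
$q\notin\WF'(P-EFNF^{-1})$, as required.
\end{proof}

\begin{rmk}
The proof constrains only the principal symbol of $E$, whereas the
argument in \cite{haber} corrects the elliptic factor at every order. For
readers comparing the two proofs, we note that with $\theta=\eta/\zeta$,
$$\{z\zeta,\zeta^{-k}g(y,z,\theta)\}
=\zeta^{-k}(z\partial_z+\theta\cdot\partial_\theta+k)g.$$
The lower-order argument in the arXiv version of \cite{haber} has
$-z\partial_z$ in this formula. The sign is in fact positive: all
directions normal to $\Lambda_0$ scale in the same way, which is what
Lemma~\ref{lem:scaling} uses.
\end{rmk}

\end{document}
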